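\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE GLUING THEOREM\\
FOR COMPLETE INTERSECTION LATTICE IDEALS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Morales and Thoma
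which describes, by iterated gluing, the positive lattices whose ideals are
complete intersections or set-theoretic complete intersections on binomials.
The proof treats all fields and all partial characters at once, and uses
nothing deeper than Krull's height theorem. An example shows that, in the
presence of $p$-torsion, $p$-gluing must be taken in its lattice form.
\end{abstract}

\section{Introduction}

Let $L\subset\Z^m$ be a lattice of rank $r$ which is {\em positive}, meaning
that $L\cap\N^m=\{0\}$. Equivalently, $L$ is the lattice of relations among
nonzero generators $A=(\ba_1,\dots,\ba_m)$ of a cancellative abelian semigroup
$\N A$ in which only $0$ is invertible. The group $\Z A\cong\Z^m/L$ may have
torsion. Fix a field $K$ and a homomorphism $\rho:L\to K^*$. For $\bv\in L$,
with positive and negative parts $\bv^+,\bv^-\in\N^m$, put
$$F(\bv)=\bx^{\bv^+}-\rho(\bv)\,\bx^{\bv^-}\in K[\bx]=K[x_1,\dots,x_m].$$
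These binomials generate the {\em lattice ideal} $I_{L,\rho}$, which has height
$r$. It is a {\em complete intersection} if $r$ polynomials generate it. It is
a {\em set-theoretic complete intersection on binomials} if some $r$ binomials
generate an ideal with the same radical.

The study of the first property goes back to J. Herzog \cite{H} and
Ch. Delorme \cite{Del}, who treated numerical semigroups. K. G. Fischer,
W. Morris and J. Shapiro \cite{FMS} settled the torsion-free case in terms of
the gluing of J. C. Rosales \cite{R}. The second property was characterized
for toric ideals by M. Barile, M. Morales and A. Thoma \cite{BMT}, and
K. Eto \cite{Eto} showed that the two properties of a lattice ideal agree in
characteristic zero; see also H. H. L\'opez and R. H. Villarreal \cite{LV}.
The general result is due to Morales and Thoma \cite[Theorem 3.15]{MT}. It
says that $I_{L,\rho}$ is a complete intersection exactly when $L$ is
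completely glued. It also says that $I_{L,\rho}$ is a set-theoretic complete
intersection on binomials exactly when $L$ is completely glued, in
characteristic zero, or completely $p$-glued, in characteristic $p$.

Their proof is the only one we know in this generality. Besides the theory of
D. Eisenbud and B. Sturmfels \cite{ES}, it imports three results: the theorem
that the binomials of a mixed dominating matrix generate a lattice ideal
\cite[Theorem 2.9]{FS}, a theorem on regular sequences of binomials
\cite[Theorem 2.7]{SSS}, which is needed to change the character, and the
decomposition theorem for mixed dominating matrices \cite[Theorem 2.2]{FMS}.

Our purpose is to prove the theorem without quoting any of these. The first
two become unnecessary once the induction is run on vectors instead of ideals.
From the given equations we extract only a spanning condition and a counting
condition on their exponent vectors. Both conditions pass to the two pieces of
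a gluing, so we never have to return to the ideals of the pieces. The third
result receives a short direct proof (Lemma \ref{split}), in which a loop of
overlapping supports is merged into a single set.

Several ingredients are borrowed. The height argument of Lemma \ref{krull}
comes from \cite[Theorem 3.6]{MT}, and the use of positivity in
(\ref{direct}) from \cite[Lemma 3.12]{MT}. Theorems \ref{dictionary} and
\ref{equations} streamline \cite[Theorems 2.5 and 2.6]{MT}, the latter of which
goes back to \cite{R}. Lemma \ref{split} is also a form of A. Kotzig's theorem
that a unique perfect matching contains a bridge \cite{Ko}, and the merging
step is the blossom shrinking of J. Edmonds \cite{Ed}, a standard tool of
matching theory. See \cite{Ne,DLTV} for other short proofs of Kotzig's theorem
and \cite{Ng} for its equivalent forms. We do not claim the link with
alternating cycles as new: to our recollection, \cite{FMS} already uses the
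related theorem of J. W. Grossman and R. H\"aggkvist \cite{GH}.

\section{Gluing of lattices and of semigroups}

Throughout, $p$ is the characteristic of $K$ if this is positive, and $p=1$
otherwise. The letter $q$ stands for $1$ or a prime. A sublattice $U\subset L$
has {\em $q$-power index} if $q^kL\subset U$ for some $k\in\N$. For $q=1$ this
means $U=L$. We drop $\rho$ from the notation and write
$I_U=(F(\bv)\mid\bv\in U)$. For $\alpha,\beta\in\N^m$ with
$\alpha-\beta\in U$ we have
\begin{equation}\label{move}
\bx^\alpha-\rho(\alpha-\beta)\,\bx^\beta
=\bx^{\min(\alpha,\beta)}F(\alpha-\beta)\in I_U .
\end{equation}
The following facts are standard (compare \cite[Section 2]{ES}). We include a
proof that works over any field.

\begin{lemma}\label{basic}
Let $U$ be a sublattice of $L$.
\begin{enumerate}
\item[(a)] The height of $I_U$ is $\rank U$, and no variable is a zero divisor
modulo $I_U$.
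\item[(b)] $I_U=I_L$ if and only if $U=L$, and $\rad(I_U)=\rad(I_L)$ if and
only if $U$ has $p$-power index in $L$.
\item[(c)] Every binomial in $\rad(I_L)$ has a power which is a multiple of
$F(\bv)$ for some $\bv\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $\bw_1,\dots,\bw_m$ of $\Z^m$ and integers $d_i>0$ such that
$d_1\bw_1,\dots,d_s\bw_s$ is a basis of $U$, and put $y_i=\bx^{\bw_i}$.
Inverting the variables in $K[\bx]/I_U$ gives the ring
$$B=K[\bx^{\pm1}]/(\bx^{\bv}-\rho(\bv)\mid\bv\in U)
   =K[\by^{\pm1}]/(y_i^{d_i}-\rho(d_i\bw_i)\mid 1\le i\le s).$$
The second presentation shows that $B$ has dimension $m-s$, that it is reduced
in characteristic zero, and that monomials with exponents in distinct cosets
of $U$ are linearly independent in $B$. By (\ref{move}), every polynomial is
congruent modulo $I_U$ to a linear combination of such monomials. So
$K[\bx]/I_U$ embeds in its localization $B$. This gives (a). It also shows, in
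every characteristic, that $f\in\rad(I_U)$ if and only if $f^{p^k}\in I_U$ for
some $k$.

By the independence, a vector $\bv\in L$ satisfies $F(\bv)\in I_U$ if and only
if $\bv\in U$. Since $F(\bv)^{p^k}=F(p^k\bv)$, this gives (b). For the same
reason, every binomial in $I_L$ is a scalar multiple of one of the form
(\ref{move}) with $U=L$. As a $p^k$-th power of a binomial is a binomial, (c)
follows.
\end{proof}

Let $E_1,E_2$ be a partition of $\{1,\dots,m\}$ into two nonempty sets. We
write $\Z^{E_j}$ and $\N^{E_j}$ for the sets of vectors of $\Z^m$ and $\N^m$
supported in $E_j$. Then $L_j=L\cap\Z^{E_j}$ is the lattice of relations of
$A_j=(\ba_i)_{i\in E_j}$. A {\em gluing vector} is a nonzero $\bu\in L$ with
$\bu^+\in\N^{E_1}$ and $\bu^-\in\N^{E_2}$. For every gluing vector,
\begin{equation}\label{direct}
\text{the sum } L_1+L_2+\Z\bu \text{ is direct.}
\end{equation}
Indeed, $n\bu\in L_1+L_2$ implies $n\bu^+,n\bu^-\in L$, and so $n\bu=0$ by
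positivity.

\begin{definition}[compare {\cite[Definition 2.3]{MT}}]\label{glued}
The lattice $L$ is the {\em $q$-gluing} of $L_1$ and $L_2$ if
$L_1+L_2+\Z\bu$ has $q$-power index in $L$ for some gluing vector $\bu$. It is
{\em completely $q$-glued} if $L=0$ or if, for some partition, it is the
$q$-gluing of two completely $q$-glued lattices $L_j\subset\Z^{E_j}$. For
$q=1$ we say {\em gluing} and {\em completely glued}.
\end{definition}

There is a parallel notion for semigroups \cite[Definitions 2.2 and 2.4]{MT}.
Put $H=\Z A_1\cap\Z A_2$. Then $\N A$ is the {\em $q$-gluing} of $\N A_1$ and
$\N A_2$ if $H=\Z\ba$, where $\ba\ne0$ and $q^k\ba\in\N A_1\cap\N A_2$ for some
$k$. It is {\em completely $q$-glued} if it is built by such steps from
linearly independent families. As in the proofs of \cite{MT}, the generators
are part of the data, and each step partitions them.

\begin{theorem}\label{dictionary}
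Suppose that $q=1$, or that $q$ is prime and $\Z A$ has no element of order
$q$. Then $\N A$ is the $q$-gluing of $\N A_1$ and $\N A_2$ if and only if $L$
is the $q$-gluing of $L_1$ and $L_2$. Hence $\N A$ is completely $q$-glued if
and only if $L$ is.
\end{theorem}

\begin{proof}
The map $\bv\mapsto\sum_{i\in E_1}v_i\ba_i=-\sum_{i\in E_2}v_i\ba_i$ induces an
isomorphism $L/(L_1+L_2)\cong H$. It sends the gluing vectors onto the nonzero
elements of $\N A_1\cap\N A_2$, and these have infinite order by
(\ref{direct}). So, with no hypothesis on torsion, $L$ is the $q$-gluing of
$L_1$ and $L_2$ if and only if
\begin{equation}\label{semi}
q^kH\subset\Z\bc\quad\text{for some $k$ and some nonzero }
\bc\in\N A_1\cap\N A_2 .
\end{equation}
Under our hypothesis, multiplication by $q$ is injective on $H$. Thus a
$q$-gluing of semigroups gives (\ref{semi}) with $\bc=q^k\ba$. Conversely,
(\ref{semi}) embeds $H$ in $\Z\bc\cong\Z$. Then $H=\Z\ba$ with $\bc=n\ba$ and
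$n>0$, and $n$ divides $q^k$. The last assertion follows by induction.
\end{proof}

Section 4 deals with the case left out of this theorem. We now turn gluings
into equations.

\begin{theorem}\label{equations}
If $L$ is completely $q$-glued, then it has a sublattice $U$ of $q$-power
index such that $I_U$ is generated by $r$ binomials.
\end{theorem}

\begin{proof}
We use induction on $r$, the case $L=0$ being trivial. Let $L$ be the
$q$-gluing of completely $q$-glued lattices $L_1,L_2$, with gluing vector
$\bu$, and let $U_j\subset L_j$ be given by induction. Then
$U=U_1+U_2+\Z\bu$ has $q$-power index in $L$, and $r=\rank L_1+\rank L_2+1$ by
(\ref{direct}). So it suffices to show that
$J=I_{U_1}+I_{U_2}+(F(\bu))$ contains $F(\bv)$ whenever
$\bv=\bv_1+\bv_2+n\bu$ with $\bv_j\in U_j$ and $n\in\Z$.

As $F(-\bv)$ is a nonzero scalar multiple of $F(\bv)$, we may assume $n\ge0$.
Write $\bv^+=\alpha_1+\alpha_2$ and $\bv^-=\beta_1+\beta_2$ with
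$\alpha_j,\beta_j\in\N^{E_j}$. Then $\alpha_1-(\beta_1+n\bu^+)=\bv_1$ and
$(\alpha_2+n\bu^-)-\beta_2=\bv_2$. By (\ref{move}) we have, modulo $J$,
$$\bx^{\alpha_1+\alpha_2}
\equiv\rho(\bv_1)\,\bx^{\beta_1+n\bu^++\alpha_2}
\equiv\rho(\bv_1+n\bu)\,\bx^{\beta_1+n\bu^-+\alpha_2}
\equiv\rho(\bv)\,\bx^{\beta_1+\beta_2}.$$
Hence $F(\bv)\in J$.
\end{proof}

\section{Complete intersections}

In this section we go from equations back to gluings. The link is a counting
condition on supports.

\begin{definition}
A set $Z$ {\em hits} a pair of sets $(X,Y)$ if it meets both $X$ and $Y$. A
finite indexed family of pairs of subsets of $\{1,\dots,m\}$ is
{\em dominating} if every nonempty set $Z\subset\{1,\dots,m\}$ hits fewer than
$|Z|$ of the pairs. Vectors $\bu_1,\dots,\bu_s$ are {\em dominating} if the
pairs $(\supp\bu_i^+,\supp\bu_i^-)$ are.
\end{definition}

For vectors, this restates the condition of \cite{FS} that the matrix with rows
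$\bu_i$ has no mixed square submatrix. It clearly passes to subfamilies.

\begin{lemma}\label{krull}
If $\bu_1,\dots,\bu_r\in L$ and
$\rad(I_L)=\rad(F(\bu_1),\dots,F(\bu_r))$, then $\bu_1,\dots,\bu_r$ are
dominating.
\end{lemma}

\begin{proof}
Suppose that a nonempty set $Z$ hits at least $|Z|$ pairs. Consider the ideal
generated by the variables $x_z$, $z\in Z$, and by those $F(\bu_i)$ whose pair
is not hit. It has at most $r$ generators and contains every $F(\bu_i)$. It is
proper, since by positivity no generator has a constant term. By Krull's
height theorem it lies in a prime $P$ of height at most $r$. Now $P$ contains
$I_L$, which has height $r$. So $P$ is a minimal prime of $I_L$, and consists
of zero divisors modulo $I_L$. As $P$ contains a variable, this contradicts
Lemma \ref{basic}(a).
\end{proof}

\begin{lemma}\label{split}
Every nonempty dominating family of pairs splits: there is a partition
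$\{1,\dots,m\}=E_1\sqcup E_2$ such that one pair has one member contained in
$E_1$ and the other in $E_2$, while each remaining pair has both members
contained in the same part. (A part may be empty here.)
\end{lemma}

\begin{proof}
We use induction on the number of pairs. The order within a pair is
irrelevant. Renumbering and reversing pairs as needed, take a longest chain
$(X_1,Y_1),\dots,(X_n,Y_n)$ of distinct pairs of the family for which there are
points
$$z_i\in Y_i\cap X_{i+1}\qquad(1\le i<n).$$
If $Y_n$ is disjoint from $X_n$ and from both members of every other pair,
take $E_2=Y_n$. Otherwise, since the chain cannot be extended, some point
$z_n\in Y_n$ lies in an $X_j$ with $j\le n$ or in a $Y_j$ with $j<n$. The first
case is impossible, because $\{z_j,\dots,z_n\}$ would hit the pairs
$j,\dots,n$. So $z_n\in Y_j$ with $j<n$.

Delete the pairs $j+1,\dots,n$, and replace $Y_j$ by
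$$Y=Y_j\cup X_{j+1}\cup Y_{j+1}\cup\dots\cup X_n\cup Y_n.$$
A splitting of this smaller family has $Y$ inside one part, so it also splits
the old family. It remains to check that the new family is dominating.

Let a nonempty set $Z$ hit $t$ pairs of the new family. If $Z$ does not hit
$(X_j,Y)$, or if it meets $Y_j$, then it hits at least $t$ old pairs, and
$t<|Z|$. Otherwise $Z$ meets $X_j$, and it meets $X_i$ or $Y_i$ for some $i$
with $j<i\le n$.
\begin{itemize}
\item If $Z$ meets $X_i$, adjoin $z_i,\dots,z_n$. The enlarged set hits the
old pairs $j$ and $i,\dots,n$.
\item If $Z$ meets $Y_i$, adjoin $z_j,\dots,z_{i-1}$. The enlarged set hits the
old pairs $j,\dots,i$.
\end{itemize}
Put $d=n-i+1$ in the first case and $d=i-j$ in the second. The enlarged set has
at most $|Z|+d$ elements and hits at least $t+d$ old pairs. Hence $t<|Z|$.
\end{proof}

\begin{lemma}\label{induct}
If nonzero dominating vectors $\bu_1,\dots,\bu_s$ generate a sublattice of
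$q$-power index in the positive lattice $L$, then $L$ is completely $q$-glued.
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=0$ then $L=0$. Otherwise apply Lemma
\ref{split}. By positivity all the supports are nonempty, so both parts are
nonempty. After exchanging the parts if necessary, one of the vectors is a
gluing vector $\bu$, and each of the others lies in $L_1$ or $L_2$. Let $U_j$
be generated by those in $L_j$. For some $k$,
$$q^kL\subset U_1+U_2+\Z\bu\subset L_1+L_2+\Z\bu .$$
Thus $L$ is the $q$-gluing of $L_1$ and $L_2$. The sum on the right is direct
by (\ref{direct}), so $q^kL_j\subset U_j$. By induction $L_1$ and $L_2$ are
completely $q$-glued.
\end{proof}

We can now prove the main theorem. Recall that $p=1$ in characteristic zero,
so that ``completely $p$-glued'' then means ``completely glued''.

\begin{theorem}[Morales--Thoma]\label{main}
Let $K$ be any field, $L\subset\Z^m$ a positive lattice and $\rho:L\to K^*$ a
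homomorphism.
\begin{enumerate}
\item[(a)] $I_{L,\rho}$ is a complete intersection exactly when $L$ is
completely glued.
\item[(b)] $I_{L,\rho}$ is a set-theoretic complete intersection on binomials
exactly when $L$ is completely $p$-glued.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $q=1$ in (a) and $q=p$ in (b). If $L$ is completely $q$-glued, Theorem
\ref{equations} and Lemma \ref{basic}(b) give the required equations.

For the converse, we first find $\bu_1,\dots,\bu_r\in L$ such that
$J=(F(\bu_1),\dots,F(\bu_r))$ equals $I_L$ in case (a), and has the same radical
as $I_L$ in case (b). For (a), recall that a positive lattice is orthogonal to
some vector with positive integer entries (Stiemke's theorem of the
alternative). So the $F(\bv)$ are homogeneous for a positive grading. Since
$I_L$ has $r$ generators, the graded Nakayama lemma lets us choose them among
the $F(\bv)$. For (b), let $f_1,\dots,f_r$ be the given binomials. By Lemma
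\ref{basic}(c) we can choose $\bu_i$ such that $F(\bu_i)$ divides a power of
$f_i$.

Let $U=\sum_i\Z\bu_i$. Since $J\subset I_U\subset I_L$, Lemma \ref{basic}(b)
shows that $U$ has $q$-power index in $L$. In particular $U$ has rank $r$, so
no $\bu_i$ is zero. The $\bu_i$ are dominating by Lemma \ref{krull}, and $L$ is
completely $q$-glued by Lemma \ref{induct}.
\end{proof}

Neither criterion involves $\rho$, and the first does not involve $K$. The
semigroup $\N A$ is called a complete intersection when $I_L$ is one, so
Theorem \ref{dictionary} gives the semigroup version
\cite[Theorem 3.16]{MT}.

\begin{corollary}
Whatever the torsion of $\Z A$, the semigroup $\N A$ is a complete
intersection exactly when it is completely glued.
\end{corollary}

\section{The $p$-gluing of semigroups with torsion}

By Theorem \ref{dictionary}, one may read Theorem \ref{main} with either notion
of gluing, except in part (b) when $p>1$ and $\Z A$ has $p$-torsion. In that
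case a completely $p$-glued semigroup still gives a set-theoretic complete
intersection on binomials, because the induction in Theorem \ref{equations}
still works. Indeed, let $H=\Z\ba$ with $p^k\ba\in\N A_1\cap\N A_2$. If
$p^k\ba\ne0$, then (\ref{semi}) holds with $\bc=p^k\ba$. If $p^k\ba=0$, then
$L_1+L_2$ has $p$-power index in $L$, and the inductive step applies with
$\bu=0$ and no additional binomial.

The converse requires the lattice notion, that is, condition (\ref{semi}) in
place of the requirement that $H$ be cyclic. This is the notion with which the
induction in \cite[Theorem 3.13]{MT} is carried out, so Theorem \ref{main}(b)
is the statement established there. The two notions are identified in
\cite[Theorem 2.5]{MT} with no hypothesis on torsion, but the following example
shows that they can differ.

\begin{example}
In $\Z^8$ let
\begin{align*}
\bu_1&=(1,1,-1,-1,0,0,0,0),\\
\bu_2&=(0,0,0,0,1,1,-1,-1),\\
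\bu_3&=(1,0,1,0,-1,0,-1,0).
\end{align*}
Let $L$ consist of the vectors
$$\lambda\bu_1+\mu\bu_2+\nu\bu_3=
(\lambda+\nu,\ \lambda,\ \nu-\lambda,\ -\lambda,\
\mu-\nu,\ \mu,\ -\mu-\nu,\ -\mu)$$
with $\lambda,\mu,\nu\in\Z$ and $\lambda\equiv\mu\pmod 2$. Every nonzero vector
of $L$ has at least two positive and two negative entries. It has exactly four
nonzero entries only if it is a multiple of some $\bu_i$.

For the partition $\{1,2,3,4\}$, $\{5,6,7,8\}$ we have $L_j=\Z(2\bu_j)$, and
each $L_j$ is a gluing of two zero lattices. Moreover $\bu_3$ is a gluing
vector and $L_1+L_2+\Z\bu_3$ has index $2$. So $L$ is completely $2$-glued, and
$I_L$ is a set-theoretic complete intersection on binomials in characteristic
$2$.

Suppose that $\N A$ were a $2$-gluing for some partition of its eight
generators. If $L_1$ and $L_2$ are both nonzero, the parts are complementary
supports of size four, so the partition is the one above. But then
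$H\cong L/(L_1+L_2)\cong\Z\oplus\Z/2\Z$ is not cyclic. So we may assume
$L_2=0$. Then $H\subset\Z A_2$ is torsion-free, so $2^k\ba\ne0$ and there is a
gluing vector $\bu$. It is negative at two coordinates of $E_2$. These
coordinates vanish on $L_1$, which has rank two because $L/L_1\cong H\cong\Z$.
Hence they are proportional as linear forms in $\lambda,\mu,\nu$, and
evaluation at $\bu$ shows that the ratio is positive. No two of the eight forms
displayed above are related in this way, a contradiction.
\end{example}

\end{document}
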